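# Sharp Besov multiplier theorems on compact manifolds, at and beyond the Stein–Tomas exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved an endpoint Besov multiplier theorem on compact manifolds for $1<p<p_c=\frac{2(d+1)}{d+3}$. We prove it at $p=p_c$, show that it fails in general for every $p_c<p<2$, and find the optimal substitute in that range. We also prove the maximal estimate that Kim asked for.

## 1. Results

Let $M$ be a compact manifold without boundary, of dimension $d\ge2$, with a smooth positive density. Let $A\ge 0$ be a self-adjoint classical elliptic pseudodifferential operator of order one, with principal symbol $a$. As in [K], assume that the cospheres $\Sigma_x=\{\xi:a(x,\xi)=1\}$ have nonvanishing Gaussian curvature. Put
$$p_c=\frac{2(d+1)}{d+3},\qquad \alpha(p)=d\Big(\frac1p-\frac12\Big),\qquad \beta(p)=\frac12+\frac{d-1}{2}\Big(\frac1p-\frac12\Big).$$
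Then $\sigma(p):=\max(\alpha(p),\beta(p))$ equals $\alpha(p)$ for $p\le p_c$ and $\beta(p)$ for $p\ge p_c$.

Fix a smooth $\phi\ge0$ supported in $[1/2,2]$ with $\sum_{t\in2^{\mathbb Z}}\phi(\cdot/t)^2=1$ on $(0,\infty)$. Write $B^2_{s,q}$ for the $L^2$-based Besov space on $\mathbb R$, and set
$$\|m\|_{s,q}=|m(0)|+\sup_{t>0}\|\phi\, m(t\cdot)\|_{B^2_{s,q}}.$$
Other cutoffs give equivalent norms. Multipliers are taken continuous on $(0,\infty)$.

### Previous results

Seeger and Sogge [SS1] proved $L^p$ boundedness of $m(A)$ under Sobolev regularity $s>\sigma(p)$. Seeger [Se] obtained endpoint results for a subclass of the Besov space. Building on Euclidean work of Heo–Nazarov–Seeger [HNS] and Lee–Rogers–Seeger [LRS], Kim [K] proved
$$\|m(A)f\|_{L^{p,q}}\lesssim\|m\|_{\alpha(p),q}\|f\|_p,\qquad p\le q\le\infty,\tag{1}$$
for $1<p<p_c$. To my knowledge this is the best previous theorem in this generality. At $p=p_c$, Tao [T] proved the weak-type bound for the special case of Riesz means.

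Denson [D] has finer results under a periodicity hypothesis on the geodesic flow. Local smoothing estimates now go beyond the Stein–Tomas exponent [GHLW], but they lose an $\varepsilon$ of regularity and concern bounded times.

### New results

**Theorem 1.**

(a) Inequality (1) holds for $1<p\le p_c$ and $p\le q\le\infty$.

(b) For $p_c<p<2$, we have $\|m(A)f\|_p\lesssim\|m\|_{\beta(p),\infty}\|f\|_p$.

The case $p=p_c$ of (a) and all of (b) are new. Part (b) gives strong type with the weakest second Besov index. By the next theorem, neither the range in (a) nor the regularity in (b) can be improved.

**Theorem 2.** Every such $M$ carries a smooth Riemannian metric for which $A=\sqrt{-\Delta}$ has the following properties for all $p_c<p<2$.

(a) If $\|m(A)\|_{L^p\to L^1}\lesssim\|m\|_{s,1}$ for all $m\in C_c^\infty(0,\infty)$, then $s\ge\beta(p)$. In particular, (1) fails for every $q$.

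(b) The Riesz means $(1-A/R)_+^\delta$, $\delta\ge0$, are uniformly bounded on $L^p$ if and only if $\delta\ge\frac{d-1}2(\frac1p-\frac12)$.

For example, on such a surface the $L^{4/3}$ threshold is $\delta=1/8$, whereas in the plane every $\delta>0$ suffices.

**Theorem 3.** Let $m$ be supported in $[1/2,2]$ and put $m^*f=\sup_{R>0}|m(A/R)f|$.

(a) For $1<p\le p_c$ and $p\le q\le\infty$, we have $\|m^*f\|_{p'}\lesssim\|m\|_{B^2_{\alpha(p),q}}\|f\|_{L^{p',q'}}$.

(b) For $p_c<p<2$, we have $\|m^*f\|_{p'}\lesssim\|m\|_{B^2_{\beta(p),\infty}}\|f\|_{p'}$.

For $p<p_c$, part (a) is the question posed in [K, §7].

### Method

We show that the short-time part of $m(A)$ satisfies (1) slightly beyond $p_c$. If the input is spread out, decoupling improves the Stein–Tomas bound. If it is concentrated, most of the output lies in a small set. Both cases give an $L^1$ gain, which absorbs a logarithmic loss in summing the time scales.

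This dichotomy is in the spirit of the refined restriction and Kakeya–Nikodym estimates of Bourgain and of Blair–Sogge. The estimate for different time scales in §4, and the interpolation and atomic decomposition in §5, adapt ideas from [HNS, LRS, Se, K].

## 2. Preliminaries

Throughout, $t$ and $\lambda\ge1$ are powers of two, $N$ is arbitrarily large, and $\mathcal M$ is the Hardy–Littlewood maximal operator. Distances on $M$ come from a fixed Euclidean embedding. Each $\Sigma_x$ is compact and connected, so its second fundamental form is definite. We use four known results.

**(T1) Spectral clusters** [SS2; So, Ch. 5]. For $1\le p\le2$, the projection $\Pi_j=1_{[j,j+1)}(A)$ satisfies $\|\Pi_j\|_{p\to2}\lesssim(1+j)^{\sigma(p)-1/2}$.

**(T2) Littlewood–Paley theory** [SS1]. Let $\chi\in C_c^\infty(0,\infty)$ and $1<r<\infty$. For $t\ge1$, the kernel of $\chi(A/t)$ is $O(t^d(1+t\operatorname{dist}(x,y))^{-N})$. Moreover $\|(\sum_t|\chi(A/t)f|^2)^{1/2}\|_r\lesssim\|f\|_r$. Dually, if $g_t$ has spectrum in $[t/8,8t]$, then $\|\sum g_t\|_r\lesssim\|(\sum|g_t|^2)^{1/2}\|_r$.

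**(T3) Hörmander's parametrix** [So, Ch. 4]. For small $|s|$, modulo a function smooth in $(s,x,y)$,
$$e^{-isA}(x,y)=\int e^{i(\Phi(x,y,\zeta)-sa(y,\zeta))}b(s,x,y,\zeta)\,d\zeta$$
in local coordinates. Here $b$ is a symbol of order zero supported near the diagonal. The phase is homogeneous of degree one, with $\Phi=(x-y)\cdot\zeta+O(|x-y|^2|\zeta|)$ and $a(x,\nabla_x\Phi)=a(y,\zeta)$.

**(T4) Decoupling** [BD, Theorem 1.1 and §7]. Let $\widehat w$ be supported in the $\rho^2$-neighbourhood of a smooth compact hypersurface in $\mathbb R^d$ with definite second fundamental form. Partition this neighbourhood into caps $\theta$ of width $\rho$, with Fourier projections $P_\theta$. For every $\kappa>0$,
$$\|w\|_{p_c'}\lesssim_\kappa\rho^{-\kappa}\Big(\sum_\theta\|P_\theta w\|_{p_c'}^2\Big)^{1/2}.$$
The constant is uniform over compact smooth families of such hypersurfaces.

Fix $\chi\in C_c^\infty(1/8,8)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/4,4]$. Define
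$$U^t(\tau)=\chi(A/t)e^{-i\tau A/t},\qquad T^t_\lambda F=\int_\lambda^{2\lambda}U^t(\tau)F(\cdot,\tau)\,d\tau.$$
We often omit the superscript. For $F=F(y,\tau)$, write $|F(y)|=\|F(y,\cdot)\|_{L^2(\mathbb R)}$ and $\|F\|_r=\||F|\|_r$.

We discuss only positive times. Complex conjugation reverses time and replaces $A$ by an operator satisfying the same hypotheses.

**Lemma 4.** If $1<r\le2$ and $F$ is supported in $E\subset M$, then
$$\|T_\lambda F\|_2\lesssim(t+\lambda)^{1/2}\sup_j\|\Pi_j\chi(A/t)\|_{L^r(E)\to L^2}\,\|F\|_r.$$

*Proof.* By duality we must bound the $L^{r'}(E)$ norm of $\|U(\tau)^*g\|_{L^2[\lambda,2\lambda]}$. Cover $[\lambda,2\lambda]$ by $O(1+\lambda/t)$ intervals of length $t$. By Minkowski's inequality and unitarity, it suffices to treat $[0,t]$. For $0\le s\le1$,
$$U(ts)^*g=\sum_{k\ge0}\frac{(is)^k}{k!}\sum_je^{ijs}\,\Pi_j\chi(A/t)(A-j)^k\Pi_jg.$$
For each $k$, apply Parseval's identity in $s$, Minkowski's inequality, and $\|(A-j)^k\Pi_jg\|_2\le\|\Pi_jg\|_2$. ∎

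A small dyadic constant $\epsilon$ will be fixed below, and we take $t\ge1/\epsilon$. Lemma 4 and (T1) give
$$\|T^t_\lambda F\|_2\lesssim\lambda^{1/2}t^{\sigma(p)-1/2}\|F\|_p\qquad(\lambda>\epsilon t).\tag{2}$$

### Short times

Cover $M$ by finitely many coordinate cubes $X=[0,1)^d$. Choose each inside a larger chart in which the density is a constant multiple of Lebesgue measure. We suppress that constant.

**From here to the end of §4, fix $X$ and $t$, multiply coordinates and distances by $t$, and multiply the measure by $t^d$.** All inputs are supported in $X$, and $1\le\lambda\le\epsilon t$. All constants are uniform in $t$.

**Lemma 5.** For $y\in X$ and $\lambda/2\le\tau\le2\lambda$,
$$U(\tau)(x,y)=\lambda^{-\frac{d-1}2}\int e^{i\mu(\psi(x,y)-\tau)}b_\lambda(\tau,x,y,\mu)\,d\mu+O\big((\lambda+\operatorname{dist}(x,y))^{-N}\big).\tag{3}$$
The amplitude is supported where $1/8\le\mu\le8$ and $\lambda/C_0\le|x-y|\le C_0\lambda$, with $C_0$ independent of $\epsilon$. It satisfies $|\nabla_{\tau,x,y}^j\partial_\mu^kb_\lambda|\lesssim\lambda^{-j}$. The phase has the form
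$$\psi(y+r\omega,y)=r\Psi(y/t,r/t,\omega),\qquad|\omega|=1,$$
where $\Psi$ is smooth and $\Psi(z,0,\cdot)$ is the support function $H_z$ of $\Sigma_z$. Moreover
$$\xi(x,y):=\nabla_x\psi(x,y)\in\Sigma_{x/t}.$$
The same holds with $\chi^2$ in place of $\chi$.

*Proof.* Use unscaled coordinates. In
$$U(\tau)=\frac1{2\pi}\int\widehat\chi(u)e^{-i(\tau-u)A/t}\,du,$$
cut off smoothly to small $|\tau-u|/t$ and insert (T3). The part cut away is a function of $A$ of size $O(t^{-N}(1+A)^{-N})$. The smooth remainder contributes $O(t^{-N})$, since all moments of $\widehat\chi$ vanish. After the $u$-integration, frequencies with $a(y,\zeta)/t$ away from $\operatorname{supp}\chi$ also contribute $O(t^{-N})$. In polar coordinates there remains
$$t^d\int_{1/8}^8\int_{\Sigma_y}e^{i\mu(t\Phi(x,y,\zeta)-\tau)}\,\tilde b_t(\tau/t,x,y,\mu\zeta)\,d\zeta\,d\mu,$$
with $\tilde b_t$ bounded in $C^\infty$ and compactly supported in $1/8<\mu<8$.

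If $t|x-y|/\lambda$ is small or large, integration by parts in $\mu\zeta$ gives the error in (3). Otherwise write $x=y+r\omega$. The function $\Phi/r$ is a smooth $O(r)$ perturbation of $\omega\cdot\zeta$. It therefore has exactly two critical points on $\Sigma_y$, both nondegenerate: a positive maximum, with value $\Psi$, and a negative minimum.

Apply stationary phase. The maximum gives the main term. The minimum gives $O(\lambda^{-N})$ after integration by parts in $\mu$. Finally, $\nabla_x\psi$ equals $\nabla_x\Phi$ at the critical point, so the eikonal equation in (T3) places it on the cosphere. ∎

Write $|x-y|\sim\lambda$ for $\lambda/(4C_0)\le|x-y|\le4C_0\lambda$. In this region, for small $\epsilon$,
$$|\nabla_{x,y}^j\psi|\lesssim\lambda^{1-j},\qquad\partial_r\psi(y+r\omega,y)\approx1.\tag{4}$$
Let $T^0_\lambda$ be defined using only the main term of (3). Then
$$|(T_\lambda-T^0_\lambda)F(x)|\lesssim\lambda^{-N}\int(1+\operatorname{dist}(x,y))^{-N}|F(y)|\,dy.\tag{5}$$

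**Lemma 6.** If $\epsilon$ is small enough, the following hold.

(a) If $|x-y|,|x-y'|\sim\lambda$, then
$$|y-y'|\lesssim\big||x-y|-|x-y'|\big|+\lambda|\xi(x,y)-\xi(x,y')|.$$

(b) For $y\ne y'$ and $\kappa>0$, the set
$$\{x:\ |x-y|,|x-y'|\sim\lambda,\ \ \lambda|\xi(x,y)-\xi(x,y')|\le\kappa|y-y'|\}$$
has measure $O(\kappa^{d-1}\lambda^d)$.

*Proof.* Write $x-y=r\omega$ and $x-y'=r'\omega'$. The vector $\xi(x,y)$ is a smooth function of $(x/t,r/t,\omega)$. At $r=0$ it is the inverse Gauss map, which is bi-Lipschitz in $\omega$. Hence
$$|\omega-\omega'|\lesssim|\xi(x,y)-\xi(x,y')|+|r-r'|/t,$$
and (a) follows.

In (b) we may assume $\kappa$ is small. On the set in question, $\lambda|\omega-\omega'|\lesssim(\kappa+\epsilon)|y-y'|$. Put $e=(y'-y)/|y'-y|$. Since $y'-y=r\omega-r'\omega'$, both $\omega$ and $\omega'$ equal $\pm e+O(\kappa+\epsilon)$, with the same sign. Thus every nonempty slice of the set perpendicular to $e$ lies in a disc of radius $O((\kappa+\epsilon)\lambda)$ centred on the line $yy'$.

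For $x$ in that disc and $y''\in[y,y']$, homogeneity of the support function gives
$$(e\cdot\nabla_y)\nabla_x^2\psi(x,y'')=\pm|x-y''|^{-2}\nabla^2H_{y/t}(\pm e)+O((\kappa+\epsilon)\lambda^{-2}).$$
The matrix $\nabla^2H_{y/t}(\pm e)$ is uniformly positive definite on $e^\perp$. So the restriction of $\psi(\cdot,y')-\psi(\cdot,y)$ to the disc has a definite Hessian, with eigenvalues of size $\gtrsim|y-y'|\lambda^{-2}$. Its gradient is at most $\kappa|y-y'|/\lambda$ on the slice, so the slice has diameter $O(\kappa\lambda)$. Integrate over the slices. ∎

## 3. A gain at one time scale

A *lattice set* is a union of unit lattice cubes in $X$. Given $S\ge1$, put
$$n=S^{(d+1)/2},\qquad\rho=S^{-1/(10d)},\qquad\ell=\lceil\rho S\rceil.$$
Let $\mathcal B$ be the grid of cubes of side $\ell$ with corners in $\ell\mathbb Z^d$.

**Lemma 7.** Let $F$ be supported in a lattice set $E$ with $|E|\le n$.

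(a) $\|T_\lambda F\|_2^2\lesssim\min(S,\operatorname{diam}E)\|F\|_2^2$.

(b) If $|E\cap B|\le\rho^{5/4}n$ for all $B\in\mathcal B$, then $\|T_\lambda F\|_2^2\lesssim\rho^cS\|F\|_2^2$, where $c=c(d)\in(0,1)$.

By (5), the same bounds hold for $T^0_\lambda$.

*Proof.* We begin with Tomas's argument. By Lemma 4 it suffices to bound the $L^2$ operator norm of $t1_E\Pi_j\chi^2(A/t)1_E$, where $\nu=j/t\approx1$. Choose an even $\vartheta\in C_c^\infty(-\epsilon/2,\epsilon/2)$ with $\widehat\vartheta\ge1_{[0,1]}$. As positive operators,
$$t\Pi_j\chi^2(A/t)\le t\widehat\vartheta(A-j)\chi(A/t)=\int\vartheta(\tau/t)e^{i\nu\tau}U(\tau)\,d\tau.$$
A smooth dyadic partition writes the right side as an operator of norm $O(1)$ plus $\sum_{1\le R\le\epsilon t}(K_R+K_R^*)$. Here $K_R$ involves $\tau\in[R/2,2R]$, so $\|K_R\|_{2\to2}\lesssim R$.

Insert (3) and substitute $\tau=\psi(x,y)+u$. The $\mu$-integral decays rapidly in $u$. After discarding an operator of norm $O(R^{-N})$, we obtain
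$$K_R(x,y)=R^{-\frac{d-1}2}e^{i\nu\psi(x,y)}c_R(x,y),\qquad|c_R|+R|\nabla_xc_R|\lesssim1,$$
supported where $R/C_0\le|x-y|\le C_0R$. Therefore
$$\|1_EK_R1_E\|_{2\to2}\lesssim\min\big(R,\ S(S/R)^{(d-1)/2}\big),\tag{6}$$
and this operator vanishes if $R>C_0\operatorname{diam}E$. Summation proves (a).

For (b), put $\rho_1=\rho^{1/(8d)}$. By (6), the scales outside $[\rho_1S,S/\rho_1]$ contribute $O(\rho_1^{1/2}S)$. Fix $R$ in this interval. Let $f\in L^2(E)$ have norm one, and put $u=K_Rf$.

*Linearization.* Let $L=\rho^{-2}$ and let $Z$ be a maximal $L$-separated subset of $E$. Then $\#Z\lesssim n$. For $z\in Z$ set
$$v_z(x)=\int K_R(z,y)e^{i\nu(x-z)\cdot\xi(z,y)}f(y)\,dy.$$
Taylor's formula, or the trivial bound when $|x-z|\gtrsim R$, gives
$$|u(x)-v_z(x)|\lesssim(1+|x-z|)^2R^{-\frac{d+1}2}n^{1/2}.$$
Choose a Schwartz function $\varpi$ with $|\varpi|\ge1$ on the unit ball and Fourier support in the unit ball. Put $\varpi_z=\varpi((\cdot-z)/L)$ and $w_z=\varpi_zv_z$. Then
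$$\sum_z\|\varpi_zu-w_z\|_2^2\lesssim L^{d+4}(S/R)^{d+1}\le S,\qquad\sum_z\|w_z\|_2^2\lesssim R^2+S\lesssim R^2.\tag{7}$$

*Decoupling.* The Fourier support of $w_z$ is within $\rho^2$ of $\nu\Sigma_{z/t}$. For each cap $\theta$ in (T4), let
$$\Gamma_\theta=\{y\in E:\ |z-y|\sim R,\ \operatorname{dist}(\nu\xi(z,y),\theta)\le\rho^2\}.$$
These sets have bounded overlap, and
$$\|P_\theta w_z\|_\infty\lesssim\|\widehat{w_z}\|_{L^1(\theta)}\lesssim R^{-\frac{d-1}2}\int_{\Gamma_\theta}|f|.$$
By Lemma 6(a), $\Gamma_\theta$ is covered by $O(\rho^{-1})$ balls of radius $\rho R$. It is thus covered by $O(\rho^{-1}\rho_1^{-d})=O(\rho^{-9/8})$ cubes of $\mathcal B$. The hypothesis gives $|\Gamma_\theta|\lesssim\rho^{1/8}n$, so
$$\sum_\theta\|P_\theta w_z\|_\infty^2\lesssim\rho^{1/8}nR^{1-d}.$$
Since $\frac12-\frac1{p_c'}=\frac1{d+1}$, (T4) and Hölder's inequality give
$$\|w_z\|_{p_c'}\lesssim\rho^{-\kappa}\|w_z\|_2^{2/p_c'}\big(\rho^{1/8}nR^{1-d}\big)^{1/(d+1)}.$$
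The balls $B(z,L)$ cover $E$. Using (7) and $2/p_c'=\frac{d-1}{d+1}$, we conclude that
$$\|u\|_{L^2(E)}\lesssim S^{1/2}+n^{\frac1{d+1}}\Big(\sum_z\|w_z\|_{p_c'}^{p_c'}\Big)^{1/p_c'}\lesssim S^{1/2}+\rho^{\frac1{8(d+1)}-\kappa}S.$$
Take $\kappa$ small and sum over the $O(\log(2/\rho))$ values of $R$. ∎

We shall use the notation
$$F^*(y,s)=\int|F(y,\tau)|(1+|s-\tau|)^{-2}\,d\tau.$$
Young's inequality gives $\|F^*(y,\cdot)\|_2\lesssim|F(y)|$.

**Proposition 8.** There is $\eta>0$ with the following property. Let $n\ge1$, and let $E$ be a lattice set with $|E|\le n$, contained in a cube of side $\lambda$. If $|F|\le n^{-1/p_c}1_E$, then
$$\|T^0_\lambda F\|_2\lesssim1,\qquad\|T^0_\lambda F\|_1\lesssim n^{-\eta}\lambda^{d/2}.$$

*Proof.* Define $S,\rho,\ell$ from $n$ as above. Then $\|F\|_2\le S^{-1/2}$ and $\|F\|_1\le n^{1/2}$. The first assertion follows from Lemma 7(a).

*Reductions.* The output is supported in a set of measure $O(\lambda^d)$. Hence any part with $L^2$ norm bounded by a positive power of $\rho$ is acceptable. We may assume that $S$ is large and, by Lemma 7(a), that $\lambda\ge\rho^{1/2}S$.

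By Lemma 7(b), we may discard all cubes $B\in\mathcal B$ with $|E\cap B|\le\rho^{5/4}n$. At most $\rho^{-5/4}$ cubes $B_i$ remain. Since $\ell\lesssim\rho^{1/2}\lambda$, we may split them into boundedly many groups and assume that their union has diameter at most $c_0\lambda$, for a small constant $c_0$.

Put $u_i=T^0_\lambda(1_{B_i}F)$ and $u=\sum u_i$. Lemma 7(a) gives
$$\|u\|_2\lesssim1,\qquad\sum_i\|u_i\|_2^2\lesssim\ell/S\lesssim\rho.\tag{8}$$

Let $D$ range over the cubes of a grid of side $\rho^3\lambda$ that meet $\bigcup_i\operatorname{supp}u_i$, and let $x_D$ be the centre of $D$. Since $c_0$ is small, $|x-y|\sim\lambda$ for $x\in2D$ and $y$ in the convex hull of the $B_i$. Let $y_i$ be the lower corner of $B_i$, and put
$$d_{ij}=|y_i-y_j|,\qquad\Delta_{ij}(x)=\lambda|\xi(x,y_i)-\xi(x,y_j)|.$$
By (4), for $x\in2D$, $y\in B_i\cap X$ and $y'\in B_j\cap X$,
$$\big|\lambda|\xi(x,y)-\xi(x,y')|-\Delta_{ij}(x_D)\big|\le C_1(\ell+\rho^3d_{ij}).\tag{9}$$
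Call $i,j$ *aligned at $D$* if $\Delta_{ij}(x_D)\le(C_1+1)(\ell+\rho^3d_{ij})$. Call $D$ *bad* if some index is aligned there with more than $J=\rho^{-7/8}$ indices, and *good* otherwise.

*The bad cubes have small total measure.* First consider cubes $D$ with an aligned pair satisfying $\rho^3d_{ij}\ge\ell$. Then $\Delta_{ij}\lesssim\rho^3d_{ij}$ on $D$. There are at most $\rho^{-5/2}$ pairs, so by Lemma 6(b) these cubes have total measure
$$\lesssim\rho^{-5/2}\rho^{3(d-1)}\lambda^d\le\rho^{1/2}\lambda^d.$$

For any other bad cube, there is a set $I$ of more than $J$ indices such that $\Delta_{ij}\lesssim\ell$ on $D$ for all $i,j\in I$. The $y_i$ are $\ell$-separated. By Lemma 6(a), an interval of length $\ell$ contains $|x_D-y_i|$ for only $O(1)$ indices $i\in I$. Thus at least $J^2/2$ ordered pairs in $I$ have $d_{ij}\gtrsim J\ell$, and each of them satisfies $\Delta_{ij}\lesssim J^{-1}d_{ij}$ on $D$. Counting pairs and using Lemma 6(b), these cubes have total measure
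$$\lesssim J^{-2}\rho^{-5/2}J^{1-d}\lambda^d\le\rho^{1/8}\lambda^d.$$
By (8), the integral of $|u|$ over all bad cubes is $O(\rho^{1/16}\lambda^{d/2})$.

*Non-aligned pairs are almost orthogonal.* Let $\chi_D\ge1_D$ be a standard bump function supported in $2D$. Suppose $i,j$ are not aligned at $D$. Fix $y\in B_i\cap X$ and $y'\in B_j\cap X$, and write $\xi=\xi(x,y)$, $\xi'=\xi(x,y')$. By (9) and (4), on $2D$,
$$(\ell+\rho^3d_{ij})/\lambda\le|\xi-\xi'|\lesssim c_0.$$

Let $Y(x)$ be the component of $\xi'-\xi$ orthogonal to $\xi$. Both vectors lie on $\Sigma_{x/t}$, which is uniformly transverse to rays from the origin. So $|Y|\approx|\xi-\xi'|$ if $c_0$ is small. For $k\ge1$, (4) gives
$$|\nabla^kY|\lesssim(\ell+d_{ij})\lambda^{-1-k}\lesssim|Y|(\rho^3\lambda)^{-k}.$$
Consequently $V=Y/|Y|^2$ satisfies
$$|\nabla^kV|\lesssim\frac\lambda\ell(\rho^3\lambda)^{-k},\qquad V\cdot\nabla_x\big(\mu\psi(x,y)-\mu'\psi(x,y')\big)=-\mu'.$$

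Insert the main term of (3) in $\int\chi_Du_i\overline{u_j}$ and integrate by parts along $V$ repeatedly. Each step gains $(\rho^3\ell)^{-1}\le S^{-1/2}$. Since $V$ is independent of $\mu,\mu'$, the same gain holds for the $\mu,\mu'$ derivatives of the amplitude. Integrating by parts twice in each of $\mu,\mu'$ now gives
$$\Big|\int\chi_Du_i\overline{u_j}\Big|\lesssim S^{-N}\int_{2D}u_i^*u_j^*,\qquad u_i^*(x)=\lambda^{-\frac{d-1}2}\int_{y\in B_i,\ |x-y|\sim\lambda}F^*(y,\psi(x,y))\,dy.$$
Minkowski's inequality, polar coordinates about $y$, and (4) give $\|\sum_iu_i^*\|_2\lesssim\|F\|_1\le n^{1/2}$.

*The good cubes.* On a good cube each index is aligned with at most $J$ indices. By (8) and the last step,
$$\sum_{D\text{ good}}\int\chi_D|u|^2\lesssim J\sum_i\|u_i\|_2^2+S^{-N}n\lesssim\rho^{1/8}.$$
This completes the proof. ∎

## 4. Summing the time scales

**Lemma 9.** Fix $n\ge1$. For each dyadic cube $Q\subset X$ of side $\lambda_Q\in[1,\epsilon t]$, let $F_Q$ be as in Proposition 8 with $E\subset Q$. Put $u_Q=|Q|^{1/2}T^0_{\lambda_Q}F_Q$. For $1<r<2$,
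$$\Big\|\sum_Q\gamma_Qu_Q\Big\|_r\lesssim n^{-\eta(2/r-1)}\log(2n)\Big(\sum_Q|\gamma_Q|^r|Q|\Big)^{1/r}.$$

*Proof.* Proposition 8 gives $\|u_Q\|_1\lesssim n^{-\eta}|Q|$. Give each cube $Q$ the mass $|Q|$. By real interpolation between $L^1\to L^1$ and $L^{2,1}\to L^2$, it suffices to show that for every family $\mathcal S$,
$$\Big\|\sum_{Q\in\mathcal S}u_Q\Big\|_2^2\lesssim\log(2n)\sum_{Q\in\mathcal S}|Q|.\tag{10}$$

Fix $Q$ of side $\lambda$, let $\lambda'\le\lambda$, and put $L=\lambda/\lambda'$. Only $O(L^d)$ cubes $Q'$ of side $\lambda'$ have $u_{Q'}$ overlapping $u_Q$. Summing over these, put
$$I(\lambda')=\sum_{Q'}|\langle T^0_\lambda F_Q,T^0_{\lambda'}F_{Q'}\rangle|.$$
Bounded overlap and the Cauchy–Schwarz inequality give $I(\lambda')\lesssim L^{d/2}$. We claim that also
$$I(\lambda')\lesssim L^{d/2}\,n\,(\lambda')^{-(d-1)/2}\qquad(\lambda'\le\lambda/4).\tag{11}$$
Multiplying by $(\lambda\lambda')^{d/2}$ and summing the better of the two bounds over $\lambda'$ gives $O(|Q|\log(2n))$. So (11) implies (10).

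By (5), replacing $T^0$ by $T$ in $I(\lambda')$ costs $O(L^{d/2}(\lambda')^{-N}+L^d\lambda^{-N})$, which is acceptable. For $\tau\in[\lambda,2\lambda]$ and $\tau'\in[\lambda',2\lambda']$, Lemma 5 with $\chi^2$ gives
$$|U(\tau')^*U(\tau)(y',y)|\lesssim\lambda^{-\frac{d-1}2}1_{|y-y'|\sim\lambda}\,(1+|\psi(y',y)+\tau'-\tau|)^{-2}+\lambda^{-N}.$$
The last term is again acceptable. Set
$$\Omega(y,Q')=\{\psi(y',y)+\tau':\ y'\in Q',\ |y-y'|\sim\lambda,\ \lambda'\le\tau'\le2\lambda'\}.$$
By (4), for fixed $y$ these subsets of $\mathbb R$ have overlap $O(L^{d-1})$. Apply Cauchy–Schwarz first in $\tau'$ and then in $Q'$. The main term is at most a constant times
$$\lambda^{-\frac{d-1}2}\max_{Q'}\|F_{Q'}\|_1\int\sum_{Q'}\|F_Q^*(y,\cdot)\|_{L^2(\Omega(y,Q'))}\,dy\lesssim\lambda^{-\frac{d-1}2}\,n\,L^{d/2}L^{(d-1)/2}.$$
This proves (11). ∎

**Proposition 10.** There is $p_*\in(p_c,\frac{2d}{d+1})$ such that for each $1<r<p_*$ the following holds with some $\kappa>0$. Let $k\ge0$ and $|F_\lambda|\le g_\lambda$, where $g_\lambda$ is supported in $X$ and constant on dyadic cubes of side $2^k$. Then
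$$\Big\|\sum_{2^k\le\lambda\le\epsilon t}\lambda^{d/2}T_\lambda F_\lambda\Big\|_r\lesssim2^{-k\kappa}\Big(\sum_\lambda\lambda^d\|g_\lambda\|_r^r\Big)^{1/r}.$$

*Proof.* By (5) we may replace $T_\lambda$ by $T^0_\lambda$. In each dyadic cube $Q$ of side $\lambda$, rank the subcubes of side $2^k$ by decreasing value of $g_\lambda$. For $i\ge0$, let $E_{Q,i}$ be the union of those with rank in $[2^i,2^{i+1})$. With $n_i=2^{i+kd}$, we have $|E_{Q,i}|\le n_i$ and
$$g_\lambda\le n_i^{-1/r}\|g_\lambda\|_{L^r(Q)}\quad\text{on }E_{Q,i}.$$
For each $i$, apply Lemma 9 with $\gamma_Q=n_i^{1/p_c-1/r}\|g_\lambda\|_{L^r(Q)}$. This gives the desired inequality with constant
$$\sum_{i\ge0}n_i^{\frac1{p_c}-\frac1r-\eta(\frac2r-1)}\log(2n_i).$$
The exponent increases with $r$ and is negative at $r=p_c$. It is therefore negative for $r<p_*$, for some $p_*>p_c$, and the sum is then $O(2^{-k\kappa})$. ∎

## 5. Proofs of Theorems 1 and 3

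Return to the original coordinates and measure. Proposition 10 is unchanged, except that the cubes now have side $2^k/t$.

**Lemma 11.** Let $1<p<p_*$ and $p\le q\le\infty$. Fix $k\ge0$, and for dyadic $W\subset X$ put $t_W=2^k/\operatorname{side}(W)$. If $|F_{W,\lambda}|\le c_{W,\lambda}\lambda^{-\alpha(p)}1_W$, then, with $\kappa>0$ independent of $k$,
$$\Big\|\sum_W\sum_{2^k\le\lambda\le\epsilon t_W}T^{t_W}_\lambda F_{W,\lambda}\Big\|_{L^{p,q}}\lesssim2^{-k\kappa}\Big(\sum_W|W|\,\|(c_{W,\lambda})_\lambda\|_{\ell^q}^p\Big)^{1/p}.$$

*Proof.* Write $F_{W,\lambda}=c_{W,\lambda}\lambda^{-\alpha(p)}\tilde F_{W,\lambda}$ with $|\tilde F_{W,\lambda}|\le1_W$. Let $\mathfrak m$ give the pair $(W,\lambda)$ the mass $\lambda^d|W|$. By Proposition 10, (T2) and $\ell^r\subset\ell^2$, the map
$$\gamma\mapsto\sum\gamma_{W,\lambda}\lambda^{d/2}T_\lambda^{t_W}\tilde F_{W,\lambda}$$
has norm $O(2^{-k\kappa})$ from $L^r(\mathfrak m)$ to $L^r(M)$ for $1<r<p_*$. Real interpolation gives such a bound on $L^{p,q}$.

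Apply it to $\gamma_{W,\lambda}=c_{W,\lambda}\lambda^{-d/p}$. We have
$$\|\gamma\|_{L^{p,q}}^p\approx\big\|s^p\,\mathfrak m\{|\gamma|>s\}\big\|_{L^{q/p}(ds/s)}.$$
Since $q\ge p$, the right side is subadditive over $W$. So it suffices to consider one $W$. With masses $\lambda^d$, the map $(c_\lambda)\mapsto(c_\lambda\lambda^{-d/p})$ is an isometry from $\ell^p$ to $L^p$. Summing a geometric series shows that it is bounded from $\ell^\infty$ to $L^{p,\infty}$. By interpolation it maps $\ell^q$ to $L^{p,q}$. ∎

Put $f_t=\phi(A/t)f$ and
$$[h]_{s,q}=\|h\|_{L^2[-1,1]}+\big\|\big(\lambda^s\|h\|_{L^2(\lambda\le|\tau|\le2\lambda)}\big)_\lambda\big\|_{\ell^q}.$$
By Plancherel's theorem, $[h]_{s,q}\approx\|\widehat h\|_{B^2_{s,q}}$.

**Proposition 12.** Let $1<p<p_*$ and $p\le q\le\infty$. If $h_t$ is supported in $[0,2\epsilon t]$ and $[h_t]_{\alpha(p),q}\le1$, then
$$\Big\|\sum_{t\ge1/\epsilon}\int h_t(\tau)U^t(\tau)f_t\,d\tau\Big\|_{L^{p,q}}\lesssim\|f\|_p.$$

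*Proof.* By density, assume $f$ is a finite sum of eigenfunctions. Partition $M$ into finitely many measurable sets, each contained in some cube $X$. It suffices to treat the restrictions $f_t'$ of the $f_t$ to one such set.

*Atoms.* For dyadic $Q\subset X$ of side $1/t\le\epsilon$, put
$$s_Q=\sup_Q|f_t|,\qquad G=\Big(\sum_Qs_Q^21_Q\Big)^{1/2},\qquad G_Q=\Big(\sum_{Q'\supseteq Q}s_{Q'}^2\Big)^{1/2}.$$
Since $f_t=\chi(A/t)f_t$, we have $s_Q\lesssim\inf_Q\mathcal Mf_t$. The Fefferman–Stein inequality and (T2) give $\|G\|_p\lesssim\|f\|_p$.

If $G_Q>0$, define $j(Q)\in\mathbb Z$ by $2^{j(Q)-1}<G_Q\le2^{j(Q)}$. Let $W(Q)$ be the largest cube containing $Q$ with the same value of $j$. For each cube $W$ arising in this way, let $a_{W,t}$ be the sum of $f_t'1_Q$ over the cubes $Q$ of side $1/t$ with $W(Q)=W$. Distinct such $W$ with the same $j$ are disjoint and lie in $\{G>2^{j-1}\}$. Therefore
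$$f'_t=\sum_Wa_{W,t},\qquad\Big(\sum_t|a_{W,t}|^2\Big)^{1/2}\le2^{j(W)}1_W,\qquad\sum_W2^{j(W)}1_W\le4G.\tag{12}$$
In particular, $\sum_W2^{j(W)p}|W|\lesssim\|f\|_p^p$. For each $a_{W,t}$, split the time integral at $\tau=t\operatorname{side}(W)=2^k\ge1$.

*Times $\tau\ge2^k$.* For fixed $k$, apply Lemma 11 with
$$F_{W,\lambda}(y,\tau)=a_{W,t_W}(y)h_{t_W}(\tau)1_{[\lambda,2\lambda]}(\tau).$$
Here $\|(c_{W,\lambda})_\lambda\|_{\ell^q}\le2^{j(W)}$. The resulting bound $2^{-k\kappa}\|f\|_p$ is summable in $k$.

*Times $\tau<2^k$.* Call these integrals $v_{W,t}$, and put $V_W=(\sum_t|v_{W,t}|^2)^{1/2}$. Since $\alpha(p)>1/2$, we have $\|h_t\|_1\lesssim1$. Hence $\|V_W\|_2\lesssim2^{j(W)}|W|^{1/2}$. Outside a fixed dilate of $W$, Lemma 5 (and (T2) for $\tau\le1$) gives
$$|v_{W,t}(x)|\lesssim2^{j(W)}|W|\,t^d\,(t\operatorname{dist}(x,W))^{-N}.$$
Sum this over $t\ge1/\operatorname{side}(W)$. Together the two bounds give, for any $g$,
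$$\int V_W|g|\lesssim2^{j(W)}|W|\inf_W(\mathcal M|g|^2)^{1/2}.$$
Since $p'>2$, (12) and duality give $\|\sum_WV_W\|_p\lesssim\|G\|_p$. Finally, (T2) gives $\|\sum_{t,W}v_{W,t}\|_p\lesssim\|\sum_WV_W\|_p$, and $L^p\subset L^{p,q}$. ∎

### Proof of Theorem 1

Normalize $\|m\|_{\sigma(p),q}=1$, with $q=\infty$ in part (b). Write $\phi\,m(t\cdot)=\widehat{h_t}$. Then $[h_t]_{\sigma(p),q}\lesssim1$. Up to an operator involving a fixed finite set of eigenfunctions,
$$m(A)f=\sum_{t\ge1/\epsilon}\int h_t(\tau)U^t(\tau)f_t\,d\tau.$$

Let $g_t$ be the part of the $t$-th integral with $\tau>2\epsilon t$. Since $\sigma(p)>1/2$, (2) gives
$$\|g_t\|_2\lesssim\sum_{\lambda>\epsilon t}(t/\lambda)^{\sigma(p)-1/2}\|f_t\|_p\lesssim\|f_t\|_p.$$
Compactness, orthogonality, Minkowski's inequality and (T2) then give
$$\Big\|\sum_tg_t\Big\|_p\lesssim\Big\|\sum_tg_t\Big\|_2\lesssim\Big(\sum_t\|f_t\|_p^2\Big)^{1/2}\lesssim\|f\|_p.$$
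Since $p_c<p_*$, Proposition 12 handles the remaining times in part (a).

For (b), choose $p_c<r<\min(p,p_*)$ and consider
$$\mathcal T_\lambda f=\sum_{t\ge\lambda/\epsilon}\int_\lambda^{2\lambda}h_t(\tau)U^t(\tau)f_t\,d\tau.$$
Proposition 12 and orthogonality give, respectively,
$$\|\mathcal T_\lambda\|_{r\to r}\lesssim\lambda^{\alpha(r)-\beta(p)},\qquad\|\mathcal T_\lambda\|_{2\to2}\lesssim\lambda^{\beta(2)-\beta(p)}.$$
Now $\alpha(r)<\beta(r)$, and $\beta(p)$ is affine in $1/p$. Interpolation gives $\|\mathcal T_\lambda\|_{p\to p}\lesssim\lambda^{-\kappa}$ for some $\kappa>0$, which is summable. The part $0\le\tau\le1$ is likewise bounded on $L^r$ and $L^2$. ∎

### Proof of Theorem 3

Normalize the Besov norm of $m$ to be one, with $q=\infty$ in (b). The range $R\le1/\epsilon$ involves finitely many eigenfunctions. For $t\le R\le2t$,
$$m(A/R)=\int h^R(\tau)U^t(\tau)^*\,d\tau,$$
where $h^R$ is a dilate of $\widehat m/2\pi$ by a factor between $1$ and $2$. Thus $\|h^R\|_{L^2[\lambda,2\lambda]}\le c_\lambda\lambda^{-\sigma(p)}$, where $(c_\lambda)$ is independent of $R$ and $\|c\|_{\ell^q}\lesssim1$.

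The part $|\tau|\le1$ is $O(\mathcal Mf)$. Put $G_{t,\lambda}=|(T^t_\lambda)^*f|$. By Cauchy–Schwarz in $\tau$, it remains to bound
$$\Big(\sum_t\Big\|\sum_\lambda c_\lambda\lambda^{-\sigma(p)}G_{t,\lambda}\Big\|_{p'}^{p'}\Big)^{1/p'}.$$
By the dual of (2), the terms $\lambda>\epsilon t$ contribute $O(\|1_{[t/8,8t]}(A)f\|_2)$ for each $t$. Their total is $O(\|f\|_2)$, which is acceptable because $M$ is compact.

For the other terms, dualize Lemma 11 with $k=0$. For $1<p<p_*$ and $p\le q\le\infty$, this gives
$$\sum_W|W|\,\Big\|\Big(\frac{\lambda^{-\alpha(p)}}{|W|}\int_WG_{t_W,\lambda}\Big)_{\lambda\le\epsilon t_W}\Big\|_{\ell^{q'}}^{p'}\lesssim\|f\|_{L^{p',q'}}^{p'}.$$
Applying (T2) to a cutoff equal to one on $\operatorname{supp}\chi$ gives
$$G_{t,\lambda}(x)\lesssim\int t^d(1+t\operatorname{dist}(x,y))^{-N}G_{t,\lambda}(y)\,dy.$$
Summing over the finitely many charts, we can therefore remove the averages:
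$$\sum_t\Big\|\,\big\|(\lambda^{-\alpha(p)}G_{t,\lambda})_{\lambda\le\epsilon t}\big\|_{\ell^{q'}}\Big\|_{p'}^{p'}\lesssim\|f\|_{L^{p',q'}}^{p'}.\tag{13}$$
Hölder's inequality in $\lambda$ proves (a).

For (b), use (13) with both exponents equal to some $r\in(p_c,\min(p,p_*))$. For fixed $\lambda$, it bounds $(G_{t,\lambda})_{t\ge\lambda/\epsilon}$ in $\ell^{r'}(L^{r'})$ by $C\lambda^{\alpha(r)}\|f\|_{r'}$. Orthogonality bounds it in $\ell^2(L^2)$ by $C\lambda^{1/2}\|f\|_2$. Interpolation gives $C\lambda^{\beta(p)-\kappa}\|f\|_{p'}$ in $\ell^{p'}(L^{p'})$, and we sum in $\lambda$. ∎

## 6. Proof of Theorem 2

We use a Gaussian beam on an unstable closed geodesic, which spreads to almost unit width in logarithmic time. Propagation up to this Ehrenfest time is a familiar semiclassical idea; see, for example, [DW]. Here it is explicit.

Embed $\{x\in\mathbb R^{d-1}:|x|\le1/2\}\times(\mathbb R/2\pi\mathbb Z)$ in a coordinate ball of $M$. Choose a metric that on this set equals
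$$dx^2+w(x)^2d\theta^2,\qquad w=(1-|x|^2)^{-1/2}.$$
For a large integer $k$, put $P=(A^2-k^2)/(2k)$. A direct computation gives
$$P\big(e^{ik\theta}w^{-1/2}v(x)\big)=e^{ik\theta}w^{-1/2}\Big(P_0+\frac{\Delta_xw^{1/2}}{2k\,w^{1/2}}\Big)v,\qquad P_0=\frac{-\Delta_x-k^2|x|^2}{2k}.$$

Let $z(s)=\cosh s+i\sinh s$. Since $z''=z$, the function
$$v_s(x)=(k/\pi)^{\frac{d-1}4}z(s)^{-\frac{d-1}2}\exp\Big(\frac{ikz'(s)}{2z(s)}|x|^2\Big)$$
solves $i\partial_sv=P_0v$. Since $\operatorname{Im}(z'\bar z)=1$,
$$|v_s(x)|=\Big(\frac k{\pi|z|^2}\Big)^{\frac{d-1}4}e^{-k|x|^2/(2|z|^2)},\qquad|z|^2=\cosh2s.$$
Choose $T>0$ with $|z(T)|=\sqrt k/\log k$. Then $T\le\log k$. For $0\le s\le T$, both $v_s$ and $\nabla v_s$ are $O(k^{-N})$ on $1/4\le|x|\le1/2$.

Take a smooth cutoff $\vartheta$ supported in $|x|<1/2$ and equal to one on $|x|\le1/4$. Define functions on $M$ by
$$u_s=(2\pi)^{-1/2}e^{ik\theta}w^{-1/2}\vartheta v_s.$$
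For $0\le s\le T$, we have $\|u_s\|_2=1+o(1)$ and $\|(i\partial_s-P)u_s\|_2\lesssim1/k$. Duhamel's formula gives
$$\|e^{-iTP}u_0-u_T\|_2\lesssim T/k.$$

Rescaling $x$ by $\sqrt k$ shows that $\|Pu_0\|_2\le C_2$, uniformly in $k$. Choose $\Theta\in C_c^\infty(\mathbb R)$ with $0\le\Theta\le1$ and $\Theta=1$ on $[-4C_2,4C_2]$. Then $\|u_0-\Theta(P)u_0\|_2\le1/4$. For $\mu\ge0$, set
$$m_k(\mu)=e^{-iT(\mu^2-k^2)/(2k)}\,\Theta\Big(\frac{\mu^2-k^2}{2k}\Big).$$
Then $m_k(A)=e^{-iTP}\Theta(P)$, so $|\langle m_k(A)u_0,u_T\rangle|\ge1/2$ for large $k$. On the other hand,
$$\|u_0\|_p\lesssim k^{1/2-\beta(p)},\qquad\|u_T\|_\infty\lesssim(\log k)^{\frac{d-1}2}.$$
Hence
$$\|m_k(A)\|_{L^p\to L^1}\gtrsim k^{\beta(p)-1/2}(\log k)^{-\frac{d-1}2}.\tag{14}$$

The function $m_k$ is supported where $|\mu-k|\lesssim1$, and $|m_k^{(j)}|\lesssim(\log k)^j$. Thus $\|m_k\|_{s,1}\lesssim k^{s-1/2}(\log k)^{C_s}$ for every $s>0$. Together with (14), this proves (a).

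For (b), fix an integer $j>\delta+1$. Weyl's fractional integration formula gives
$$m_k(A)=\frac1{\Gamma(\delta+1)}\int_0^\infty D_k(R)R^\delta(1-A/R)_+^\delta\,dR,$$
where
$$D_k(R)=\frac{(-1)^j}{\Gamma(j-\delta-1)}\int_R^\infty(\mu-R)^{j-\delta-2}m_k^{(j)}(\mu)\,d\mu.$$
This vanishes for $R>k+C$. Integrating by parts when $R<k-C$, we get
$$|D_k(R)|\lesssim(\log k)^j(1+|R-k|)^{-\delta-2}.$$
Uniform boundedness of the Riesz means therefore implies $\|m_k(A)\|_{p\to p}\lesssim k^\delta(\log k)^j$. By (14), $\delta\ge\beta(p)-1/2$.

Conversely, the Fourier transform of $\phi(\mu)(1-t\mu)_+^\delta$ is $O((1+|\tau|)^{-1-\delta})$, uniformly in $t>0$. So the Riesz multipliers are uniformly bounded in the norm $\|\cdot\|_{\delta+1/2,\infty}$. Theorem 1(b) applies whenever $\delta\ge\beta(p)-1/2$. ∎

## References

[BD] J. Bourgain and C. Demeter, *The proof of the $l^2$ decoupling conjecture*, Ann. of Math. 182 (2015).

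[D] J. Denson, *Multipliers for spherical harmonic expansions*, arXiv:2410.23505.

[DW] S. Dyatlov and A. Waters, *Lower resolvent bounds and Lyapunov exponents*, arXiv:1508.04051.

[GHLW] S. Gan, D. He, X. Li and S. Wu, *On local smoothing estimates for wave equations*, arXiv:2502.05973.

[HNS] Y. Heo, F. Nazarov and A. Seeger, *Radial Fourier multipliers in high dimensions*, Acta Math. 206 (2011).

[K] J. Kim, *Endpoint bounds for a class of spectral multipliers on compact manifolds*, arXiv:1602.05978.

[LRS] S. Lee, K. Rogers and A. Seeger, *Square functions and maximal operators associated with radial Fourier multipliers*, in Advances in Analysis: The Legacy of Elias M. Stein, Princeton University Press, 2014.

[Se] A. Seeger, *Endpoint estimates for multiplier transformations on compact manifolds*, Indiana Univ. Math. J. 40 (1991).

[SS1] A. Seeger and C. Sogge, *On the boundedness of functions of (pseudo-)differential operators on compact manifolds*, Duke Math. J. 59 (1989).

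[SS2] A. Seeger and C. Sogge, *Bounds for eigenfunctions of differential operators*, Indiana Univ. Math. J. 38 (1989).

[So] C. Sogge, *Fourier Integrals in Classical Analysis*, Cambridge University Press, 1993.

[T] T. Tao, *Weak-type endpoint bounds for Riesz means*, Proc. Amer. Math. Soc. 124 (1996).
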